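# A polynomial rate of convergence of reflected Brownian motions to the KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica, Quastel and Remenik proved that one-sided reflected Brownian motions converge in distribution to the KPZ fixed point. We couple the two processes so that, on the time scale $N$, their rescaled heights differ by at most $N^{-1/12+o(1)}$. The bound holds on growing space-time windows, simultaneously for all initial data in a linear growth class, and it fails with superpolynomially small probability. We deduce it from the same rate for the convergence of Brownian last passage percolation to the directed landscape in the coupling of Dauvergne and Virág. We also show that the exponent is optimal for that coupling. This solves a problem they posed.

## 1. Introduction

### 1.1 The model

A *stack* is a sequence $f=(f_l)$ of continuous functions on $\mathbb R$, called *lines*, each defined up to an additive constant. A *path* from $(x,i)$ to $(y,j)$, where $i<j$ are integer *levels*, is a sequence $x=\pi(i)\le\dots\le\pi(j)=y$. It uses the interval $[\pi(l-1),\pi(l)]$ of line $l$, and its weight is
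$$f(\pi)=\sum_{l=i+1}^j\big[f_l(\pi(l))-f_l(\pi(l-1))\big].$$
The maximal weight is written $f(x,i;y,j)$, and maximizers are *geodesics*. All Brownian motions below are two-sided and have variance one.

Let $W$ be a stack of independent driftless Brownian motions. One-sided reflected Brownian motions (RBM) with nonincreasing initial data $X_0:\mathbb Z\to\mathbb R\cup\{+\infty\}$ are given by [NQR, §1]
$$X_t(k)=\inf_{\ell\le k}\{X_0(\ell)-W(0,\ell-1;t,k)\}.$$
The 1:2:3 rescaling of [NQR] is
$$h^\varepsilon(t,x)=-\varepsilon^{1/2}\big(X_{\varepsilon^{-3/2}t}(k)+\varepsilon^{-3/2}t+k\big),\qquad k=\lfloor\varepsilon^{-3/2}t-2\varepsilon^{-1}x\rfloor .$$
The initial profile $h_0^\varepsilon$ is the linear interpolation of the values $h_0^\varepsilon(-\varepsilon\ell/2)=-\varepsilon^{1/2}(X_0(\ell)+\ell)$.

If $\mathcal L$ is a directed landscape [DOV], then by [NQR, §4]
$$\mathfrak h(t,x;h_0)=\sup_y\{h_0(y)+\mathcal L(y,0;x,t)\}$$
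is the KPZ fixed point of [MQR] started from $h_0$.

### 1.2 Previous results

The main theorem of [NQR] states that if $h_0^\varepsilon\to h_0$ in the space UC of upper semicontinuous functions with a linear upper bound, then $h^\varepsilon(t,\cdot)\to\mathfrak h(t,\cdot\,;h_0)$ in distribution. Brownian last passage percolation converges to $\mathcal L$ by [DOV]. See [DV21, DZ, DS] for extensions and other proofs. These theorems give no rate.

Rates are known for one-point laws with special initial data. Examples are [JM], which covers packed RBM through the GUE, and [FF]. To my knowledge, no rate was known for general initial data or for the landscape.

The closest result is due to Dauvergne and Virág [DV, §1.2 and Theorem 5.12]. They construct stacks $W^a=(W^a_i)_{i\ge1}$, $a>0$, and a directed landscape $\mathcal L$ on one probability space, with the following properties. Multi-path values are defined in §3.

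* **(DV1)** The lines of $W^a$ are independent Brownian motions of drift $-a$.
* **(DV2)** For $\kappa=b-a>0$, $k\ge1$ and $x<y$,
$$\sum_{i\le k}[W_i^a(y)-W_i^a(x)]=\lim_{j\to\infty}\big[W^b(x^k,0;(j/\kappa^2)^k,j)-W^b(y^k,0;(j/\kappa^2)^k,j)\big].$$
* **(DV3)** As $a\to\infty$, in probability and locally uniformly on $\{0\le s<t\}$,
$$\mathcal L^a(x,s;y,t):=W^a(2x+as,\lfloor a^3s\rfloor;\,2y+at,\lfloor a^3t\rfloor)-a^2(t-s)\longrightarrow\mathcal L(x,s;y,t).$$

We have reversed their space and time: in their notation, $W_i^a(x)=-B_i^{-2a}(-x/2)$. Their $\mathcal L^a$ uses one more line. By Lemma 1(b) below, this changes it by at most $a^{-1+o(1)}$, which affects none of our statements.

In [DV, §1.5] they pose the problem of proving that, for compact $K$,
$$\mathbb E\sup_K|\mathcal L^a-\mathcal L|\le a^{-\alpha+o(1)}\tag{1.1}$$
for some $\alpha>0$, and of optimizing $\alpha$.

### 1.3 New results

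Let $\mathcal I_M^\varepsilon$ be the set of initial data such that $h^\varepsilon_0(y)\le M(1+|y|)$ for all $y$ and $\max_{|y|\le M}h_0^\varepsilon(y)\ge-M$.

**Theorem A.** For each $\varepsilon\in(0,1)$ there is a coupling of $W$ with a directed landscape such that the following holds. For all $M\ge1$ and $\delta,\nu>0$, with probability at least $1-C_{M,\delta,\nu}\,\varepsilon^\nu$,
$$\sup_{X_0\in\mathcal I^\varepsilon_M}\ \sup_{1/M\le t\le M}\ \sup_{|x|\le\varepsilon^{-1/8}}\big|h^\varepsilon(t,x)-\mathfrak h(t,x;h_0^\varepsilon)\big|\le\varepsilon^{1/8-\delta}.$$

With $N=\varepsilon^{-3/2}$, the rate is $N^{-1/12+o(1)}$. No regularity of the initial data is assumed. One event works for all initial data, so the theorem also covers random initial data and families of systems driven by the same noise. Since $\mathfrak h$ is continuous in its initial data [MQR], the theorem contains the convergence theorem of [NQR].

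**Theorem B.** The optimal exponent in (1.1) is $\alpha=1/4$. More precisely:

(i) Let $K_{a,M}=\{(x,s;y,t): s\ge0,\ s+1/M\le t\le M,\ |x|\le a^M,\ |y-x|\le Ma^{1/4}\}$. For all $M\ge1$ and $\delta,\nu>0$,
$$\mathbb P\Big(\sup_{K_{a,M}}|\mathcal L^a-\mathcal L|>a^{-1/4+\delta}\Big)=O(a^{-\nu}),\qquad \mathbb E\sup_{K_{a,M}}|\mathcal L^a-\mathcal L|\le a^{-1/4+o(1)}.$$

(ii) For every $\alpha>1/4$,
$$\limsup_{a\to\infty}a^\alpha\,\mathbb E|\mathcal L^a(0,0;0,1)-\mathcal L(0,0;0,1)|=\infty.$$

Part (ii) concerns this particular coupling. I do not claim that no other coupling can improve the exponent in Theorem A.

### 1.4 Method

We compare $W^a$ with $W^{2a}$ and sum over dyadic scales. A passage value in the first stack is a difference of two many-path values in the second. This observation, and the picture of one path moving beside a large bundle of paths, come from the "truss" argument of [DV].

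The new ingredient is a self-improving estimate. A bound on the discrepancy between the two stacks locates the moving path, somewhat as in the tangent method of [CS]. Knowing this location makes different starting points conditionally independent. A moment identity then gives a better bound on the discrepancy, and iteration leads to the exponent $1/4$.

## 2. Estimates for one Brownian stack

The large parameter is $n$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-\nu})$ for every $\nu$, uniformly in any further parameters. Polynomially many such events may be intersected.

As in [EKY], we write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le n^\delta Y$ w.o.p. for each fixed $\delta>0$. Suppose $Y\ge1$ is deterministic and each moment of $X$ is polynomially bounded. Then $X\prec Y$ holds if and only if $\|X\|_k\prec Y$ for every fixed $k$. Passage values in boxes of polynomial size have such moments.

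Let $G$ be a stack of independent Brownian motions with common drift $\lambda$. For $u=(x,i)$ and $v=(x+t,i+k)$, put
$$d(u;v)=2\sqrt{tk}+\lambda t,\qquad \hat G=G-d .$$
For any random variable $Y$, write $\bar Y=Y-\mathbb EY$. We use the facts
$$\hat G(u;v)\overset{d}{=}t^{1/2}k^{-1/6}\chi_k,\qquad \mathbb P(|\chi_k|>s)\le Ce^{-cs}\quad(k\ge1,\ s>0).\tag{2.1}$$
Here $\chi_k$ is the rescaled top eigenvalue of a $k\times k$ GUE matrix [Ba, GTW], and it converges to the Tracy–Widom law. The tail bound follows from [LR], together with Gaussian concentration for $s>k^{2/3}$. In particular, $\mu_k:=\mathbb E\chi_k$ is bounded.

For each $\delta>0$, w.o.p.,
$$|\hat G(u;v)|\le(n+|u|+|v|)^\delta\,(1+t^{1/2}k^{-1/6})\quad\text{for all }u,v.\tag{2.2}$$
Indeed, for $|u|,|v|\le N$, apply (2.1) and a union bound on a net of mesh $N^{-4}$. Moving the endpoints to the net changes a passage value by at most $CN$ times the largest oscillation of a line over an interval of length $N^{-4}$ in the box. This change is $o(1)$ outside an event of superpolynomially small probability in $N$. Summing over integers $N\ge n$ proves (2.2).

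Call $(u,v)$ *regular* if its slope $t/k$ lies in $[1/10,10]$. The *offset* of a point is its horizontal displacement from the chord $uv$. Suppose a point $w$ of offset $h$ splits $(t,k)$ into $(t_1,k_1)+(t_2,k_2)$. We have $t_1k_2-t_2k_1=hk$ and
$$tk-(\sqrt{t_1k_1}+\sqrt{t_2k_2})^2=(\sqrt{t_1k_2}-\sqrt{t_2k_1})^2.$$
Hence
$$\operatorname{def}(u,w,v):=d(u;v)-d(u;w)-d(w;v)\asymp\frac{h^2k^2}{\sqrt{tk}\,(t_1k_2+t_2k_1)}.\tag{2.3}$$
This is at least $ch^2/k$ if $t\asymp k$. It is $\asymp h^2k/(k_1k_2)$ if $t_1\asymp k_1$ and $t_2\asymp k_2$.

The next lemma is of a standard type; compare [BSS].

**Lemma 1.** The following bounds hold simultaneously for all regular pairs $(u,v)$ in a box of polynomial size.

(a) At $r\ge1$ levels below $v$, every geodesic from $u$ to $v$ has offset $\prec r^{2/3}$.

(b) If $(u,q)$ is regular and $q$ lies $r\ge0$ levels below $v$ with offset $h$, then
$$\hat G(u;v)-\hat G(u;q)\prec1+r^{1/3}+|h|^{1/2}.$$

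By symmetry, the same statements hold at the lower endpoint.

*Proof.* Let $\Lambda=n^\delta$, and work on the event that (2.2) holds in the box with prefactor $\Lambda$.

(a) Consider a geodesic across $k$ levels whose chord has slope in $[1/20,20]$, and a point $w$ on it with offset $h$. Then
$$\operatorname{def}(u,w,v)=\hat G(u;w)+\hat G(w;v)-\hat G(u;v).$$
Since $t_i\le20k_i+|h|$, we get $ch^2/k\le C\Lambda(k^{1/3}+|h|^{1/2})$. Thus $|h|\le C\Lambda k^{2/3}$.

Now set $r_0=k$ and $r_{l+1}=\lceil r_l/2\rceil$. Let $s_l$ be the slope of the chord of the last $r_l$ levels of the geodesic. If $s_l\in[1/20,20]$, the previous bound gives $|s_{l+1}-s_l|\le C\Lambda r_l^{-1/3}$. By induction and geometric summation, $|s_l-s_0|\le C'\Lambda r_l^{-1/3}=o(1)$ as long as $r_l\ge\Lambda^4$. So the offset is $O(\Lambda r^{2/3})$ for $r\ge\Lambda^4$. For smaller $r$, monotonicity of the path gives $O(\Lambda^4)$.

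(b) Let $L=\lceil\Lambda^4(1+r+|h|^{3/2})\rceil$. If $L\ge k/2$, use (2.2) directly.

Otherwise, let $w$ be the point $L$ levels below $v$ on a geodesic from $u$ to either $v$ or $q$. By the proof of (a), $w$ has offset $O(\Lambda L^{2/3})=o(L)$ from both chords. So for each $v'\in\{v,q\}$, (2.2) and (2.3) give
$$\hat G(u;v')\ge\hat G(u;w)+\hat G(w;v')-\operatorname{def}(u,w,v')=\hat G(u;w)+O(\Lambda^2L^{1/3}).$$
The inequality is an equality when $w$ lies on a geodesic to $v'$. Using both choices of $w$ gives $|\hat G(u;v)-\hat G(u;q)|\le C\Lambda^2L^{1/3}$. ∎

## 3. An array of Pitman transforms

A tuple of paths $(\pi_1,\dots,\pi_k)$ is *disjoint* if $\pi_i(l)\le\pi_{i+1}(l-1)$ for all $i,l$. The multi-path value $f(\mathbf x,i;\mathbf y,j)$ is the largest total weight of a disjoint tuple with the given endpoints. Maximizers are called *optimizers*. We write $x^k=(x,\dots,x)$.

Pointwise minima and maxima of disjoint tuples are disjoint, and
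$$f(\pi\wedge\rho)+f(\pi\vee\rho)=f(\pi)+f(\rho).\tag{3.1}$$
In particular, the compact set of optimizers has a rightmost element.

Let $f,g$ be independent Brownian motions of drifts $-2,-1$. Put
$$Q(x)=\sup_{z\ge x}(f-g)(z)-(f-g)(x),\qquad \mathcal P(f,g)=(g',f'):=(g-Q,\ f+Q).$$
The following is [DV, Theorem 2.1] for two lines. Part (a) is the Brownian Burke theorem [OY1], and part (b) is the RSK isometry used in [DOV].

**Lemma 2.**

(a) $g',f'$ are independent Brownian motions of drifts $-1,-2$.

(b) The stacks $(f,g)$ and $(g',f')$ have the same multi-path values from level $0$ to level $2$.

(c) With $\check f(x)=-f(-x)$, we have $\mathcal P(\check f',\check g')=(\check g,\check f)$.

Take a rectangle in $\mathbb Z^2$. Put independent Brownian motions on the edges of its left side, with drift $-2$, and of its top side, with drift $-1$. Fill in the other edges by imposing, in every unit square,
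$$(\text{bottom},\text{right})=\mathcal P(\text{left},\text{top}).$$
Every up-right lattice path across the rectangle is obtained from the left-top path by flipping squares one at a time. By Lemma 2(a), each such path carries independent Brownian motions. So the laws for different rectangles are consistent, and they define an array on $\mathbb Z^2$ with three properties.

* Every up-right lattice path carries a stack of independent Brownian motions. The drift is $-1$ on horizontal edges and $-2$ on vertical edges.
* Multi-path values across this stack depend only on the endpoints of the lattice path. This follows from Lemma 2(b).
* The law is invariant under lattice translations and under a common translation of the argument of all lines. By Lemma 2(c), it is also invariant under the half-turn of $\mathbb Z^2$ combined with $f\mapsto\check f$.

Let $A$ be the stack along the positive horizontal axis and $B$ the stack along the positive vertical axis.

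**Lemma 3.** Fix $k,j\ge1$ and $x_0<y$. Let $E$ be the stack along $(0,0)\to(0,j)\to(k,j)$, whose first $j$ lines are $B_1,\dots,B_j$. Put $Z_T(\mathbf x)=E(\mathbf x,0;T^k,j+k)$. Almost surely, for all large $T$ and all ordered $\mathbf x\in[x_0,y]^k$,
$$Z_T(\mathbf x)-Z_T(y^k)=A(\mathbf x,0;y^k,k).$$
The right side equals $A(x,0;y,k)$ if $\mathbf x=(x,y,\dots,y)$. It equals $\sum_{i\le k}[A_i(y)-A_i(x)]$ if $\mathbf x=x^k$.

*Proof.* Compute $Z_T$ along $(0,0)\to(k,0)\to(k,j)$ instead. The first $k$ lines are then $A_1,\dots,A_k$, and the last $j$ lines have drift $-2$. A tuple that uses total length $L$ on the last $j$ lines has weight $-kT-L+o(T)$, uniformly, and $L=0$ is possible. So for large $T$, every optimizer has $\pi_1(k)\ge y$.

Such a tuple splits into two disjoint tuples. The first is $\sigma=\pi\wedge y$, from $(\mathbf x,0)$ to $(y^k,k)$. The second is $\rho=\pi\vee y$, from $(y^k,0)$ to $(T^k,j+k)$. Their weights add up to that of $\pi$.

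Conversely, for any such pair, disjointness forces $\sigma_i(l)=y$ for $l>k-i$ and $\rho_i(l)=y$ for $l\le k-i$. Extend $\sigma$ by $y$ above level $k$. Then $\sigma+\rho-y$ is a disjoint tuple whose weight is the sum of the two weights. ∎

**Lemma 4.** Let $\kappa=b-a>0$. The pair $(W^a,W^b)$ has the law of $(\kappa^{-1}A(\kappa^2\,\cdot),\ \kappa^{-1}B(\kappa^2\,\cdot))$ with the drift $\kappa-a$ added to every line.

*Proof.* Formula (DV2) commutes with Brownian scaling and with adding a common drift. So we may take $a=1$ and $b=2$. Fix $k$ and $x<y$, and put
$$\Sigma=\sum_{i\le k}[A_i(y)-A_i(x)],\qquad\beta_j(\theta)=B(x^k,0;(\theta j)^k,j)-B(y^k,0;(\theta j)^k,j).$$
By (DV1) and (DV2), for $\theta$ near $1$ the limit $\beta(\theta)=\lim_j\beta_j(\theta)$ exists and has mean $k(\theta^{-1/2}-2)(y-x)$. We must show that $\Sigma=\beta(1)$.

By (3.1), $\beta$ is nonincreasing. Since its mean is continuous, it is continuous in $L^1$. It therefore suffices to show that $\beta(\theta_+)\le\Sigma\le\beta(\theta_-)$ whenever $\theta_-<1<\theta_+$.

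Choose $T=T_j\ge2j$ so large that $\Sigma=Z_T(x^k)-Z_T(y^k)$ with probability tending to one. Let $\mathbf z$ be the position at level $j$ of an optimizer in $E$ started from $x^k$ or $y^k$. We claim that $z_i/j\to1$ in probability for each $i$.

To prove the claim, translate the starting point to $0$. A disjoint tuple from $\mathbf z$ to $T^k$ across the last $k$ lines covers each of these lines on $[z_k,T]$. With probability tending to one, its weight is therefore $K+\sum z_i+O((j+z_k)^{3/4})$ for all $\mathbf z$, where $K$ does not depend on $\mathbf z$. Bound the part below level $j$ by $\sum_iB(0,0;z_i,j)$ and use (2.2). The total weight is then at most
$$K+kj-\sum_i(\sqrt{z_i}-\sqrt j)^2+O((j+z_k)^{3/4}).$$
The choice $\mathbf z=j^k$ achieves $K+kj+o(j)$ in probability. Indeed, the driftless $k$-path value has the law of the sum of the top $k$ eigenvalues of a $j\times j$ GUE matrix of variance $j$ [OY2; DOV, §4], and this sum is $2kj+o(j)$. The claim follows.

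Suppose the optimizer from $y^k$ has $\mathbf z\le(\theta_+j)^k$. Apply (3.1), on levels up to $j$, to it and to a $B$-optimizer from $x^k$ to $(\theta_+j)^k$. This gives $Z_T(x^k)-Z_T(y^k)\ge\beta_j(\theta_+)$. Likewise, if the optimizer from $x^k$ has $\mathbf z\ge(\theta_-j)^k$, then $Z_T(x^k)-Z_T(y^k)\le\beta_j(\theta_-)$. Now let $j\to\infty$. ∎

## 4. The main estimate

Put $m=8n$, $R=n^{3/4}$ and $p=(2n,m)$. Define
$$U(x)=A(x,0;n,n),\qquad V(x)=B(x,0;p),\qquad D(x)=\bar U(x)-\bar V(x).$$
For $x=O(R)$, the deterministic shapes of $U$ and $V$ are $n-x^2/(4n)$ and $4n-x^2/(4n)$, up to $O(R^3/n^2)$. By (2.1),
$$\mathbb EU(x)-\mathbb EV(x)=-3n+c_n+O(n^{1/4}),\qquad c_n:=n^{1/3}(\mu_n-\mu_{8n}).\tag{4.1}$$
For $n^{1/4}\le F\le n^{1/3}$, consider the statement

> $\mathbf H(F)$: for every fixed $C$, we have $D(x)\prec F$ uniformly in $|x|\le CR$.

By (2.1), $\mathbf H(n^{1/3})$ holds. This section proves the following.

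**Proposition 5.** $\mathbf H(n^{1/4})$ holds.

### 4.1 The moving path

Apply Lemma 3 with $k=n$, $j=m$, $y=n$ and $x_0=-n$. Write $Z(x)=Z_T(x,y,\dots,y)$. Choose a deterministic $T$ so large that, with probability at least $1-e^{-n}$,
$$U(x)=Z(x)-Z(y)\quad\text{for all }|x|\le n.\tag{4.2}$$
Let $\pi^x$ be the rightmost optimizer for $Z(x)$ in the stack $E$, and let $\gamma_x=\pi^x_1$ be its first path. Call a path $\sigma$ on levels $0,\dots,j$ *unobstructed* if $\sigma(l)\le\gamma_y(l-1)$ for $1\le l\le j$.

The next lemma is a multi-path version of the usual comparison of increments [CP].

**Lemma 6.**

(a) $\gamma_x$ is nondecreasing in $x$, and $\pi_2^x\ge\gamma_y$ for all $x\le y$.

Now let $x<x'\le y$, and let $q=(z,j)$ with $1\le j\le m$ and $z\ge x'$. Put $I_q=B(x',0;q)-B(x,0;q)$.

(b) If $\gamma_{x'}(j)\le z$, then $Z(x')-Z(x)\le I_q$.

(c) If $\gamma_x(j)\ge z$ and some geodesic from $(x',0)$ to $q$ is unobstructed, then $Z(x')-Z(x)\ge I_q$.

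*Proof.* (a) For $x\le x'$, (3.1) shows that $\pi^x\vee\pi^{x'}$ is an optimizer for $Z(x')$. Hence $\pi^x\le\pi^{x'}$.

Next put $\pi=\pi^x$ and $\rho=\pi^y$. The tuples
$$(\pi_1,\ \pi_2\vee\rho_1,\dots,\pi_n\vee\rho_{n-1})\quad\text{and}\quad(\rho_1\wedge\pi_2,\dots,\rho_{n-1}\wedge\pi_n,\ \rho_n)$$
are disjoint and have the endpoints of $\pi$ and $\rho$ respectively. Their weights sum to $Z(x)+Z(y)$, so both are optimizers. Since $\pi$ is rightmost, $\pi_2\ge\rho_1$.

(b) Let $\sigma$ be a geodesic from $(x,0)$ to $q$. In $\pi^{x'}$, replace $\gamma_{x'}$ by $\gamma_{x'}\wedge\sigma$ up to level $j$. The result is a competitor for $Z(x)$. The path $\gamma_{x'}\vee\sigma$ goes from $(x',0)$ to $q$. By (3.1),
$$Z(x)+B(x',0;q)\ge Z(x')+B(x,0;q).$$

(c) Let $\sigma$ be the unobstructed geodesic. In $\pi^x$, replace $\gamma_x$ by $\gamma_x\vee\sigma$ up to level $j$. The tuple stays disjoint because $\pi_2^x\ge\gamma_y$, so it is a competitor for $Z(x')$. The path $\gamma_x\wedge\sigma$ goes from $(x,0)$ to $q$. Apply (3.1) again. ∎

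### 4.2 Locating the moving path

The chord from $(x,0)$ to $p$ is
$$\ell_x(j)=j/4+x(1-j/m).$$
Put $q_w(j)=(\ell_w(j),j)$ and $r=m-j$.

Let $x,w=O(R)$, $1\le j<m$ and $|x-w|\le j/10$. Then $((x,0),q_w(j))$ is regular, and $q_w(j)$ has offset $(w-x)r/m$ from $\ell_x$. Lemma 1(b) gives
$$B(x,0;q_w(j))-V(x)=-d(q_w(j);p)-\Gamma_j(x,w)+O_\prec\big(r^{1/3}+(|x-w|r/n)^{1/2}\big),\tag{4.3}$$
where, by (2.3),
$$\Gamma_j(x,w):=\operatorname{def}((x,0),q_w(j),p)\asymp\frac{(x-w)^2r}{nj}.$$

**Lemma 7.** Assume $\mathbf H(F)$, and fix $C,\delta>0$. Let $n/F\le\Delta\le R$, and suppose that $r_0:=\lceil n^{2+\delta}F/\Delta^2\rceil\le n$. For $|x|,|w|\le CR$, the following hold w.o.p. for all $0\le j\le m-r_0$.

(a) $\ell_{x-4\Delta}(j)\le\gamma_x(j)\le\ell_{x+4\Delta}(j)$.

(b) If $j\ge1$ and $|x-w|\le j/10$, then every geodesic from $(x,0)$ to $q_w(j)$ is unobstructed.

*Proof.* For $r\ge r_0$, put $\Theta=\Delta^2r/n^2$. Then $\Theta\ge n^\delta F\ge n^{1+\delta}/\Delta$, which gives
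$$F+r^{1/3}+(\Delta r/n)^{1/2}\le3n^{-\delta/2}\Theta,\qquad r^{2/3}\le n^{-\delta/3}\Delta r/n.\tag{4.4}$$

Let $10\Delta\le j\le m-r_0$ and $w=x\pm\Delta$. Subtract (4.3) at $x$ from (4.3) at $w$. We have $\Gamma_j(w,w)=0$ and $\Gamma_j(x,w)\ge c\Theta$. Also, $\mathbf H(F)$ and (4.1) give $V(w)-V(x)=U(w)-U(x)+O_\prec(F)$. So by (4.4), w.o.p.,
$$B(w,0;q_w(j))-B(x,0;q_w(j))>U(w)-U(x).\tag{4.5}$$

*Lower bound in (a).* Take $w=x-\Delta$. If $\gamma_x(j)\le\ell_w(j)$, then Lemma 6(b) for the pair $w<x$, together with (4.2), contradicts (4.5). This handles $j\ge10\Delta$. For $j<10\Delta$ we have $\gamma_x(j)\ge x\ge\ell_{x-4\Delta}(j)$, because the chords have slope $1/4+o(1)$. Note that this lower bound is now proved for every fixed $C$.

*Part (b).* Let $\sigma$ be such a geodesic. Its chord lies to the left of $\ell_{CR}$. The distance between $\ell_{CR}$ and $\ell_{CR+\Delta}$ at level $l$ is $\Delta(m-l)/m$. So Lemma 1(a), the second inequality in (4.4), and the lower bound just proved give, w.o.p.,
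$$\sigma(l)\le\ell_{CR+\Delta}(l-1)\le\gamma_{CR+5\Delta}(l-1)\le\gamma_y(l-1).$$

*Upper bound in (a).* Take $w=x+\Delta$ and $j\ge10\Delta$. By (b), with a larger $C$, geodesics from $(w,0)$ to $q_w(j)$ are unobstructed. If $\gamma_x(j)\ge\ell_w(j)$, then Lemma 6(c) contradicts (4.5). For $j<10\Delta$, it follows that
$$\gamma_x(j)\le\gamma_x(\lceil10\Delta\rceil)\le x+4\Delta\le\ell_{x+4\Delta}(j).\qquad∎$$

**Lemma 8.** Assume $\mathbf H(F)$. Fix $C$ and $0<\delta<1/10$, and put
$$r_0=\lceil n^{1/2+\delta}F\rceil,\qquad q_\pm=q_{\pm(C+4)R}(m-r_0).$$
For $-CR\le x<x'\le CR$, w.o.p. both $U(x')-U(x)$ and $V(x')-V(x)$ lie in $[I_{q_-},I_{q_+}]$. Moreover,
$$D(x')-D(x)\prec F|x'-x|/R+F^{1/2}n^{1/8}.\tag{4.6}$$

*Proof.* For $U$, apply Lemma 7 with $\Delta=R$, and then Lemma 6(b) and (c). For $V$, Lemma 1(a) and (4.4) show that geodesics from $(x,0)$ and $(x',0)$ to $p$ pass between $q_-$ and $q_+$. The same exchanges then apply to single paths.

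To prove (4.6), let $j=m-r_0$ and $w=\pm(C+4)R$. The derivative $\partial_x\Gamma_j(x,w)$ is the difference of the inverse square roots of the slopes from $(x,0)$ to $q_w(j)$ and to $p$. It is therefore $O(Rr_0/n^2)=O(n^\delta F/R)$. By (4.3),
$$I_{q_\pm}-[V(x')-V(x)]\prec n^\delta F|x'-x|/R+r_0^{1/3}+(Rr_0/n)^{1/2}.$$
Since $F\ge n^{1/4}$, the last two terms and the error in (4.1) are all $O(n^\delta F^{1/2}n^{1/8})$. As $\delta$ is arbitrary, (4.6) follows. ∎

### 4.3 Improving the bound

**Lemma 9.** If $\mathbf H(\phi n^{1/4})$ holds, where $1\le\phi\le n^{1/12}$, then $\mathbf H(\phi^{3/5}n^{1/4})$ holds.

*Proof.* Fix an even integer $k$, a number $0<\delta<1/10$, and $x=O(R)$. Put
$$\Delta=R\phi^{-2/5},\qquad r=\lceil n^{3/4+\delta}\phi^{9/5}\rceil,\qquad\eta=r^{1/3},\qquad x_i=x+12i\Delta .$$
Then $r=o(n)$, and Lemma 7 applies with $F=\phi n^{1/4}$ and $r_0=r$. By (4.6),
$$D(x_i)-D(x)\prec\eta\qquad(1\le i\le k).\tag{4.7}$$
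We compute the mixed moment of $\bar U(x_1),\dots,\bar U(x_k)$ twice, once in $E$ and once in $A$.

*Step 1: corridors in $E$.* For $1\le i\le k$, let the corridor $\mathcal C_i$ consist of the intervals
$$[\ell_{x_i-4\Delta}(l-1),\ \ell_{x_i+4\Delta}(l)]\quad\text{on the lines }1\le l\le m-r.$$
These corridors are deterministic, and they are disjoint by (4.4). The following hold w.o.p.

* Up to level $m-r$, the path $\gamma_{x_i}$ stays in $\mathcal C_i$, by Lemma 7(a).
* The same is true of the geodesics for $V(x_i)$, by Lemma 1(a) and (4.4).
* The path $\gamma_y$ stays to the right of all corridors, because $\gamma_y\ge\gamma_{x_{k+1}}$.

Since $\pi_2^{x_i}\ge\gamma_y$, both optimizers $\pi^y$ and $\pi^{x_i}$ then avoid every $\mathcal C_{i'}$ with $i'\ne i$.

Define $U_i$ by restricting both maxima in $Z(x_i)-Z(y)$ to tuples that avoid $\bigcup_{i'\ne i}\mathcal C_{i'}$, subtracting $\mathbb EU(x_i)$, and truncating to $[-n,n]$. Define $V_i$ by restricting $V(x_i)$ to paths that stay in $\mathcal C_i$ up to level $m-r$, subtracting $\mathbb EV(x_i)$, and truncating in the same way. Then $U_i=\bar U(x_i)$ and $V_i=\bar V(x_i)$ w.o.p. Neither $U_i$ nor $V_i$ depends on the Brownian increments in $\mathcal C_{i'}$ for $i'\ne i$.

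*Step 2: a moment identity.* Let $\mathcal G$ be generated by the lines $B_{m-r+1},\dots,B_m$, and put $\xi_i=\mathbb E[V_i\mid\mathcal G]$. The variable $Y_i=\bar B(x_i,0;q_{x_i}(m-r))$ is centred and independent of $\mathcal G$. So Lemma 1(b) gives
$$\|\xi_i\|_k\le\|V_i-Y_i\|_k\prec\eta.\tag{4.8}$$

The variable $V_i$ depends only on $\mathcal G$ and on the increments in $\mathcal C_i$. Hence $V_i-\xi_i$ has conditional mean zero given all increments of $E$ outside $\mathcal C_i$. Those increments determine $U_{i'}$, $V_{i'}$ and $\xi_{i'}$ for every $i'\ne i$. Changing one factor at a time, we obtain the exact identity
$$\mathbb E\prod_{i=1}^kU_i=\mathbb E\prod_{i=1}^k(U_i-V_i+\xi_i).\tag{4.9}$$

*Step 3: the same moment in $A$.* By Lemma 1(a) and (4.4), the $A$-geodesics from $(x_i,0)$ to $(n,n)$ stay w.o.p. in disjoint deterministic corridors around their chords, up to level $n-r$. Define $U_i'$ by restricting $U(x_i)$ to its corridor, subtracting $\mathbb EU(x_i)$, and truncating to $[-n,n]$.

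The variables $U_i'$ are conditionally independent given $A_{n-r+1},\dots,A_n$. Exactly as in (4.8), their conditional means have $L^k$ norm $\prec\eta$. By Hölder's inequality, $\mathbb E\prod U_i'\prec\eta^k$. Since $U_i=U_i'$ w.o.p. and both are bounded by $n$, also $\mathbb E\prod U_i\prec\eta^k$.

*Step 4: conclusion.* By (4.7) and (4.8), we can write $U_i-V_i+\xi_i=D(x)+e_i$ with $\|e_i\|_k\prec\eta$. Expand the right side of (4.9), and use Step 3 and Hölder's inequality. Since $k$ is even,
$$\|D(x)\|_k^k\prec\sum_{l=1}^k\eta^l\,\|D(x)\|_k^{k-l}.$$
Therefore $\|D(x)\|_k\prec\eta\le2n^{\delta/3}\phi^{3/5}n^{1/4}$. Since $k$ and $\delta$ are arbitrary, the lemma follows. ∎

*Proof of Proposition 5.* Start from $\phi=n^{1/12}$ and apply Lemma 9 a fixed number $l$ of times. This gives $\mathbf H(n^{1/4+(3/5)^l/12})$ for every $l$, which is $\mathbf H(n^{1/4})$. ∎

## 5. Proof of Theorem B(i)

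Proposition 5 compares passage values that start at level $0$. We use the array to reach other starting levels and to remove the constant $c_n$.

For $\omega\in\mathbb Z^2$, put $\langle\omega\rangle=\omega_1+\omega_2/4$. Suppose $\omega'-\omega=(i,j)\ne0$ with $i,j\ge0$. Take the passage value from $x+\langle\omega\rangle$ to $y+\langle\omega'\rangle$ across any up-right lattice path from $\omega$ to $\omega'$, and subtract $i+j/2$. Call the result $S_{\omega,\omega'}(x,y)$, with value $-\infty$ if there is no path. These kernels compose:
$$S_{\omega,\omega''}=S_{\omega,\omega'}\circ S_{\omega',\omega''},\qquad (S\circ S')(x,y):=\max_z[S(x,z)+S'(z,y)].$$
The *straight* kernels are
$$\mathsf A^k_\omega=S_{\omega,\omega+(k,0)},\qquad\mathsf B^k_\omega=S_{\omega,\omega+(0,8k)}.$$
In this section all lengths $k$ are $\asymp n$, and all lattice points are $O(n)$. Write $S\approx S'$ if, for every fixed $C$,
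$$\sup\{|S-S'|(x,y):\ |x|\le n^C,\ |y-x|\le CR\}\prec n^{1/4}.$$

**Common endpoints.** We have
$$\mathsf A_\omega^k\approx\mathsf B^k_\omega+c_k,\qquad\mathsf A^k_{\omega-(k,0)}\approx\mathsf B^k_{\omega-(0,8k)}+c_k.\tag{5.1}$$
The first relation follows from Proposition 5, (4.1), translation invariance, and the net argument used for (2.2). The second is its image under the half-turn.

**Substitution.** By (2.2), for all admissible $w=O(n)$,
$$\mathsf A^k_\omega(x,x+w)=-(\sqrt{k+w}-\sqrt k)^2+O_\prec(n^{1/3}),$$
$$\mathsf B^k_\omega(x,x+w)=-2(\sqrt{2k+w}-\sqrt{2k})^2+O_\prec(n^{1/3}).$$
Both main terms are $\asymp-w^2/n$. Consider a composition of two straight kernels with $|y-x|\le CR$. Its value is at least $-C'n^{1/2}$, so every maximizer satisfies $|z-x|\le C''R$. This holds w.o.p., simultaneously in $x$ and $y$. Thus relations $\approx$ between straight kernels, including their additive constants, may be substituted into such a composition.

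**Moving the starting level.** Let $l\in[k/4,3k/4]$ be an integer. Put $\omega'=\omega+(-l,8l)$ and $\omega''=\omega+(k-l,8l)$. The two relations in (5.1) give, respectively,
$$\mathsf A^k_\omega=\mathsf A_\omega^{k-l}\circ\mathsf A^l_{\omega+(k-l,0)}\approx\mathsf A_\omega^{k-l}\circ\mathsf B^l_{\omega+(k-l,0)}+c_l=S_{\omega,\omega''}+c_l,$$
$$\mathsf A^k_{\omega'}=\mathsf A^l_{\omega'}\circ\mathsf A^{k-l}_{\omega+(0,8l)}\approx\mathsf B^l_\omega\circ\mathsf A^{k-l}_{\omega+(0,8l)}+c_l=S_{\omega,\omega''}+c_l.$$
Hence $\mathsf A_\omega^k\approx\mathsf A^k_{\omega+(-l,8l)}$. Every integer $i=O(n)$ is a sum of boundedly many terms $\pm l$ of this kind. Therefore
$$\mathsf A^k_{(i,0)}\approx\mathsf A^k_{(0,8i)}\approx\mathsf B^k_{(0,8i)}+c_k.\tag{5.2}$$

**The constant.** By (5.2) and substitution,
$$\mathsf B_0^{2n}+c_{2n}\approx\mathsf A_0^n\circ\mathsf A^n_{(n,0)}\approx\mathsf B_0^{2n}+2c_n.$$
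So $c_{2n}-2c_n\prec n^{1/4}$. Since $c_n=O(n^{1/3})$, telescoping gives
$$c_n=\sum_{l\ge0}2^{-l-1}(2c_{2^ln}-c_{2^{l+1}n})\prec n^{1/4}.\tag{5.3}$$

**Rescaling.** By Lemma 4, we may take $(W^a,W^{2a})=a^{-1}(A,B)(a^2\,\cdot)$. Put $n=\lceil a^3\rceil$, $i=\lfloor a^3s\rfloor$ and $k=\lfloor a^3t\rfloor-i$. By Lemma 1(b), moving endpoints by $O(1)$ costs $O_\prec(1)$. So, simultaneously on $K_{a,M}$,
$$a\mathcal L^a(x,s;y,t)=\mathsf A^k_{(i,0)}(2a^2x,2a^2y)+O_\prec(1),$$
$$a\mathcal L^{2a}(x,s;y,t)=\mathsf B^k_{(0,8i)}(2a^2x,2a^2y)+O_\prec(1).$$
Here $a^2|y-x|=O(R)$. By (5.2), (5.3) and a union bound over $i$ and $k$,
$$\sup_{K_{a,M}}|\mathcal L^a-\mathcal L^{2a}|\prec a^{-1}n^{1/4}\asymp a^{-1/4}.$$
This bound also holds in $L^1$. Apply it to $2^la$ for all $l\ge0$ and sum, using $K_{a,M}\subset K_{2^la,M}$. By (DV3), the limit of $\mathcal L^{2^la}$ is $\mathcal L$. This proves both claims in (i). ∎

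## 6. Proof of Theorem A

Put $a=\varepsilon^{-1/2}$, $n=\lceil a^3\rceil$ and $s_0=n/a^3$. Let $A=aW^a(\cdot/a^2)$, and extend it to indices $\le0$ by independent Brownian motions of drift $-1$. Define the coupling by
$$W_k(t)=A_{n+k}(n+t)-A_{n+k}(n)+t,\qquad\mathcal L'(y,s;x,t)=\mathcal L(y,s_0+s;x,s_0+t).$$
By time stationarity, $\mathcal L'$ is a directed landscape. We build $\mathfrak h$ from it.

Let $\tau=a^3t$, $k=\lfloor\tau-2a^2x\rfloor$ and $y=-\ell/(2a^2)$ with $\ell\le k$. Put
$$u=(n,\ n+\ell-1),\qquad v=(n+\tau,\ n+k),\qquad k'=k-\ell+1=\tau+2a^2(y-x)+O(1).$$
The definition of RBM becomes
$$h^\varepsilon(t,x)=\sup_{\ell\le k}\{h_0^\varepsilon(y)+\Phi(y;x,t)\},\qquad a\Phi=1-(\sqrt{k'}-\sqrt\tau)^2+\hat A(u;v).\tag{6.1}$$
Throughout, $1/M\le t\le M$ and $|x|\le a^{1/4}$.

**Nearby starting points.** Let $|y|\le Ca^{1/4}$ and $|y'-y|\le\varepsilon$. Put $u'=(n+2a^2y',\,n)$ and $v'=(n+\tau+2a^2x,\ n+\lfloor\tau\rfloor)$. Taylor expansion gives
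$$a\Phi(y;x,t)=-a(x-y)^2/t+\hat A(u;v)+O(n^{1/4}),$$
$$a\mathcal L^a(y',s_0;x,s_0+t)=-a(x-y)^2/t+\hat A(u';v')+O(n^{1/4}).$$
Up to $O(1)$, the vectors $u-u'$ and $v-v'$ are multiples of $(1,1)$ of length $O(n^{3/4})$. All chords involved have slope $1+O(n^{-1/4})$, so the offsets are $O(n^{1/2})$. Lemma 1(b), applied at each end, gives $\hat A(u;v)-\hat A(u';v')\prec n^{1/4}$. With Theorem B(i), we obtain
$$\Phi(y;x,t)-\mathcal L'(y',0;x,t)\prec a^{-1/4},\tag{6.2}$$
simultaneously in all these variables.

**Distant starting points.** Let $z=|y-x|\ge a^{1/4}$. Then
$$a^{-1}(\sqrt{k'}-\sqrt\tau)^2\ge c\min(z^2,az).$$
By (2.2), w.o.p. $a^{-1}|\hat A(u;v)|\le z$ for all such $y$. Indeed, the factor $a^{-1}\tau^{1/2}k'^{-1/6}$ is $O(1)$ if $k'\ge\tau/2$. Otherwise $z\ge ca$, and the factor is $O(a^{1/2})=O(z^{1/2})$. Hence, after decreasing $c=c(M)$, w.o.p.
$$\Phi(y;x,t)\le-c\min(z^2,az)\quad\text{whenever }z\ge a^{1/4}.$$

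The same bound holds for $\mathcal L'$. This follows from [DOV, Corollary 10.7], which gives, for $t\in[1/M,M]$,
$$|\mathcal L'(y,0;x,t)+(x-y)^2/t|\le\Xi\log^2(2+|x|+|y|)$$
with a random constant $\Xi$ that has exponential tails.

Now let $X_0\in\mathcal I^\varepsilon_M$. In both variational problems, some lattice point with $|y|\le M+1$ gives a value of at least $-C_1a^{1/2}$, where $C_1=C_1(M)$. For large $a$, points with $z\ge C_0a^{1/4}$ give at most $-\frac c2C_0^2a^{1/2}$. So for $C_0=C_0(M)$ large, both suprema may be restricted to $|y|\le(C_0+1)a^{1/4}$.

Finally, $h_0^\varepsilon(y')$ is at most its value at one of the two neighbouring lattice points. So (6.2) bounds the difference of the two suprema by $O_\prec(a^{-1/4})=O_\prec(\varepsilon^{1/8})$. None of the events used depends on $X_0$. ∎

## 7. Proof of Theorem B(ii)

Write $o=(0,0;0,1)$. Suppose, for a contradiction, that $\mathbb E|\mathcal L^a(o)-\mathcal L(o)|=O(a^{-1/4-3\delta})$ for some $\delta>0$. We may assume that $\delta<1/12$.

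For large $N$, put $r=8\lfloor N^{3/4-\delta}\rfloor$. As $n$ runs through $[N,2N]$ in steps of $r/8$, the differences $\mu_{8n}-\mu_{8n-r}$ telescope. Since $(\mu_k)$ is bounded, we can choose $n\in[N,2N]$ with
$$\mu_{8n}-\mu_{8n-r}\le Cr/n.\tag{7.1}$$
Use the notation of §4, and put
$$j=m-r,\quad a=n^{1/3},\quad b=j^{1/3},\quad\kappa=b-a,\quad x_1=n-\kappa^2a,\quad q=(n+\kappa^3,\ j).$$
Taylor expansion gives $x_1=r/6+O(r^2/n)$ and $n+\kappa^3=2n-r/4+O(r^2/n)$. So $q$ has offset $O(r^2/n)$ from $\ell_{x_1}$. We bound the fluctuations of
$$Y=V(x_1)-B(x_1,0;q)$$
from above and from below.

**Upper bound.** By Lemma 4 and translation invariance, $\kappa(\mathcal L^a(o),\mathcal L^b(o))$ has the law of $(U(x_1),B(x_1,0;q))$, up to additive constants. Likewise, $a(\mathcal L^a(o),\mathcal L^{2a}(o))$ has the law of $(U(0),V(0))$, up to additive constants. Our assumption therefore gives
$$\mathbb E|\bar U(x_1)-\bar B(x_1,0;q)|+\mathbb E|D(0)|=O(n^{1/4-\delta}).\tag{7.2}$$

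Apply Lemma 8 to the pair $0<x_1$, with $F=n^{1/4}$ and an arbitrarily small exponent $\delta'$. The increments of $U$ and $V$ both lie in $[I_{q_-},I_{q_+}]$ w.o.p., and $|q_+-q_-|=O(n^{1/2+\delta'})$. By (3.1), $I_{q_-}\le I_{q_+}$ always.

By (2.1), the mean $\mathbb EB(x,0;z,l)$ has mixed derivative $O(1/n)$ in $x$ and $z$ when $z-x\asymp l\asymp n$. Hence
$$\mathbb E(I_{q_+}-I_{q_-})=O(x_1n^{-1/2+\delta'}),$$
and so $\mathbb E|D(x_1)-D(0)|\prec n^{1/4-\delta}$. Since $\bar Y=\bar U(x_1)-\bar B(x_1,0;q)-D(x_1)$, combining this with (7.2) gives
$$\mathbb E|\bar Y|\prec n^{1/4-\delta}.\tag{7.3}$$

**Lower bound.** Concatenating paths gives $Y\ge B(q;p)$. By (2.3), $\operatorname{def}((x_1,0),q,p)=O(r^3/n^2)$. By (2.1) and (7.1),
$$\mathbb E\hat B(x_1,0;p)-\mathbb E\hat B(x_1,0;q)\le Crn^{-2/3}.$$
Both of these bounds are $o(r^{1/3})$. Therefore $\mathbb EY\le d(q;p)+o(r^{1/3})$, and
$$\bar Y\ge\hat B(q;p)-o(r^{1/3}).$$
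By (2.1), $2r^{-1/3}\hat B(q;p)$ converges to the Tracy–Widom law, which gives positive mass to $(1,\infty)$. So
$$\mathbb E|\bar Y|\ge cr^{1/3}\ge c'n^{1/4-\delta/3}.$$
This contradicts (7.3) as $N\to\infty$. ∎
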